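\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\I}{{\cal I}}

\title{A Short Proof of the Lu--Peng Bound on the Fractional Chromatic
Number of Triangle-free Graphs with $\Delta\leq 3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lu and Peng proved that $\chi_f(G)\leq 3-\frac{3}{43}$ for every
triangle-free graph $G$ with $\Delta(G)\leq 3$. Their proof and its
later improvements depend on long case analyses. In this note, we give
a self-contained proof, about one page long, of the slightly stronger
bound $\chi_f(G)\leq 3-\frac{3}{39}$. It uses only a maximum cut and
fair coins.
\end{abstract}

\section{Introduction}

This note gives a short proof that triangle-free graphs of maximum
degree at most $3$ have fractional chromatic number bounded away from
$3$. All graphs are finite and simple, and $\I(G)$ denotes the
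collection of independent sets in $G$. A {\it fractional coloring} of
$G$ is a non-negative function $f$ on $\I(G)$ such that
$\sum_{S\ni v}f(S)\geq 1$ for every vertex $v$. The smallest possible
total weight $\sum_S f(S)$ is the {\it fractional chromatic number}
$\chi_f(G)$; see \cite{su} for equivalent definitions.

Suppose that $G$ is triangle-free and $\Delta(G)\leq 3$. Brooks' theorem
gives $\chi_f(G)\leq 3$. By a theorem of Staton \cite{staton}, some
independent set contains at least $\frac{5}{14}$ of the vertices, and an
example of Fajtlowicz \cite{fajtlowicz} shows that this ratio is
optimal. This led Heckman and Thomas \cite{ht} to conjecture that
$\chi_f(G)\leq \frac{14}{5}$.

The first bound below $3$ was $3-\frac{3}{64}$, due to Hatami and Zhu
\cite{hz}. Lu and Peng \cite{lp} lowered it to $3-\frac{3}{43}$, using
polytopes of fractional colorings, explicit colorings of many small
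graphs, Gallai's theorem on critical graphs, and a result of \cite{hz}
for girth at least $7$. Ferguson, Kaiser, and Kr\'al' \cite{fkk} then
obtained $\frac{32}{11}$, and Liu \cite{liu} obtained $\frac{43}{15}$.
The conjecture was proved by Dvo\v{r}\'ak, Sereni, and Volec \cite{dsv}.
With computer assistance, Dvo\v{r}\'ak, Lidick\'y, and Postle \cite{dlp}
reached $\frac{11}{4}$ for all connected $G$ with two exceptions. Each of
these proofs examines many local configurations. We prove the following
theorem, which implies the main theorem of \cite{lp}, without any such
analysis.

\begin{theorem}\label{t1}
Every triangle-free graph $G$ with $\Delta(G)\leq 3$ satisfies
$$\chi_f(G)\leq \frac{38}{13}=3-\frac{3}{39}<3-\frac{3}{43}.$$
\end{theorem}

The constant is weaker than those of \cite{fkk,liu,dsv}; the
contribution is the proof, which relies on no outside result. The idea
is as follows. In a maximum cut, each vertex has either one neighbor on
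its own side or none. We construct one random independent set that
favors vertices of the first kind and another that favors vertices of
the second kind, and we mix them in the ratio $16:3$.

Several ingredients have earlier sources. Choosing vertices by one coin
toss per component, and then adding vertices with no chosen neighbor, is
also the pattern of the algorithm in \cite{fkk}. That algorithm works
along a $2$-factor, where two neighbors of a vertex may depend on the
same coin. For a maximum cut, this would force a triangle, and that is
why no case analysis arises here. Combining colorings that favor
different vertices is used in \cite{hz,lp,liu}. Finally, Hausmann
\cite{hausmann} recently proved a bound on weighted cuts from which the
same constant $\frac{38}{13}$ can be deduced; see the closing remark.

The note is arranged as follows. In section 2, we define a random
coloring associated with a partition into two sparse sets. In section 3,
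we turn it into a fractional coloring. In section 4, we find the
partition and prove Theorem \ref{t1}.

\section{Notations and a Lemma}

A set $X\subseteq V(G)$ is called {\it sparse} if every component of the
induced subgraph $G[X]$ is a vertex or an edge. In this section and the
next, $V(G)$ is partitioned into two sparse sets $A$ and $B$, called the
{\it sides}. A vertex $v$ is {\it paired} if it has a neighbor on its
own side, and {\it single} otherwise. In the first case, this neighbor
is unique; we call it the {\it partner} of $v$ and denote it by $v'$. We
write $\Gamma(v)$ for the set of neighbors of $v$ on the opposite side.

Each component of $G[A]$ or $G[B]$ has exactly two proper colorings with
red and blue. Choose one of them by tossing a fair coin, independently
for each component. Thus every vertex is red with probability
$\frac12$, and partners always have different colors. We say that $v$ is
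{\it free} if all vertices of $\Gamma(v)$ are blue.

\begin{lemma}\label{l:free}
Assume that $G$ is $3$-regular and triangle-free.
\begin{enumerate}
\item If $v$ is single, then $\Pr(v\mbox{ is free})=\frac18$.
\item If $v$ is paired, then $\Pr(v\mbox{ is free})=\frac14$ and
$\Pr(v\mbox{ and }v'\mbox{ are free})\leq\frac1{16}$.
\end{enumerate}
\end{lemma}
\noindent{\bf Proof:} Let $T$ be a subset of one side. If $T$ is an
independent set, then its vertices use distinct coins, so $T$ is
entirely blue with probability $2^{-|T|}$. Otherwise $T$ contains two
partners, and this probability is $0$.

Since $G$ has no triangle, $\Gamma(v)$ is an independent set. Its size
is $3$ if $v$ is single and $2$ if $v$ is paired, which gives the two
equalities. For the same reason, partners $v$ and $v'$ have no common
neighbor. Hence $T=\Gamma(v)\cup\Gamma(v')$ has size $4$, which gives
the inequality. \hfill$\square$

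\section{Random independent sets and Theorem \ref{t2}}

\begin{theorem}\label{t2}
Assume that $G$ is $3$-regular and triangle-free. If $V(G)$ has a
partition into two sparse sets $A$ and $B$, then
$\chi_f(G)\leq\frac{38}{13}$.
\end{theorem}
\noindent{\bf Proof:} Color $G$ randomly as in section 2, and define two
sets.
\begin{itemize}
\item $I_A$ consists of the red vertices of $A$ and the free vertices of
$B$, except that whenever two partners in $B$ are both free, the blue
one is left out.
\item $J_A$ consists of the vertices of $A$ that are red or single.
\end{itemize}
Both are independent sets. Indeed, an edge inside $A$ has a blue paired
end, which lies in neither set. The exception in the definition of $I_A$
handles the edges inside $B$. Finally, a free vertex of $B$ has no red
neighbor in $A$.

The probabilities that a vertex $v$ belongs to these sets are as
follows.
\begin{center}
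\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|}
\hline
 & \multicolumn{2}{c|}{$v$ single} & \multicolumn{2}{c|}{$v$ paired}\\
\cline{2-5}
 & $v\in A$ & $v\in B$ & $v\in A$ & $v\in B$\\
\hline
$\Pr(v\in I_A)$ & $1/2$ & $1/8$ & $1/2$ & $\geq 7/32$\\
\hline
$\Pr(v\in J_A)$ & $1$ & $0$ & $1/2$ & $0$\\
\hline
\end{tabular}
\end{center}
All entries except $7/32$ are immediate from the definitions and Lemma
\ref{l:free}. Let $v\in B$ be paired. Whether $v$ and $v'$ are free
depends only on the colors in $A$, which are independent of the color of
$v$. By Lemma \ref{l:free},
$$\Pr(v\in I_A)=\Pr(v\mbox{ is free})
-\frac12\Pr(v\mbox{ and }v'\mbox{ are free})
\geq\frac14-\frac1{32}=\frac7{32}.$$

Define $I_B$ and $J_B$ by exchanging the roles of $A$ and $B$. For
$S\in\I(G)$, let
$$f(S)=\sum_{X\in\{A,B\}}\left(\frac{16}{13}\Pr(I_X=S)
+\frac{3}{13}\Pr(J_X=S)\right).$$
By the table and its counterpart for $I_B$ and $J_B$, we have
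$$\sum_{S\ni v}f(S)\geq
\begin{cases}
\frac{16}{13}\left(\frac12+\frac18\right)+\frac3{13}\cdot 1=1
 & \mbox{if $v$ is single,}\\[2mm]
\frac{16}{13}\left(\frac12+\frac7{32}\right)+\frac3{13}\cdot\frac12=1
 & \mbox{if $v$ is paired.}
\end{cases}$$
Thus $f$ is a fractional coloring. Its total weight is
$2\left(\frac{16}{13}+\frac{3}{13}\right)=\frac{38}{13}$.
\hfill$\square$

\section{Partition into two sparse sets}

The two remaining steps are standard. The first is a special case of a
theorem of Lov\'asz \cite{lovasz}.

\begin{lemma}\label{l:cut}
If $\Delta(G)\leq 3$, then $V(G)$ has a partition into two sparse sets.
\end{lemma}
\noindent{\bf Proof:} Choose a partition $V(G)=A\cup B$ with as many
edges between $A$ and $B$ as possible. A vertex with at least two
neighbors on its own side would have at most one on the other, so moving
it would increase this number. Hence $A$ and $B$ are sparse.
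\hfill$\square$

\medskip
\noindent{\bf Proof of Theorem \ref{t1}:} If $G$ is not $3$-regular,
take two disjoint copies of $G$ and join each vertex of degree less than
$3$ to its own copy. The new edges form a matching between the two
copies, so they create no triangle. After at most three such steps, we
obtain a $3$-regular triangle-free graph $H$ containing $G$. By Lemma
\ref{l:cut} and Theorem \ref{t2}, we have
$\chi_f(G)\leq\chi_f(H)\leq\frac{38}{13}$. \hfill$\square$

\medskip
\noindent{\bf Remark:} Hausmann's theorem \cite{hausmann} states that a
triangle-free graph with $\Delta\leq3$ and non-negative edge weights has
a cut containing at least $\frac{15}{19}$ of the total weight. It gives
a second route to Theorem \ref{t1}. Given non-negative vertex weights
$w$ with sum $W$, assign the weight $w(u)+w(v)$ to each edge $uv$. Some
cut then misses edges of total weight at most $\frac{4}{19}\cdot 3W$.
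Deleting a lighter end of each missed edge leaves a bipartite graph of
vertex weight at least $\frac{13}{19}W$, and hence an independent set of
weight at least $\frac{13}{38}W$. Linear programming duality now gives
$\chi_f(G)\leq\frac{38}{13}$. We know only the statement of that theorem
and not its proof. The agreement of the constants suggests that the
underlying random constructions may be closely related, and we claim no
priority for what they have in common.

\end{document}
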